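\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The sharp sensitivity of mixing times and cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multiplying the edge weights of an $n$-vertex graph by factors between $1$ and $1+\delta\leq 2$ changes the total variation mixing time by a factor of at most $C(1+\delta^2\log n)$, and has no effect on cutoff when $\delta=O((\log n)^{-1/2})$. Both statements are sharp for graphs of maximal degree $4$. This solves a problem of Hermon and Peres.
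\end{abstract}

\section{Introduction}

Let $G=(V,c)$ be a finite connected network with at least two vertices and symmetric conductances $c_{x,y}\geq 0$ (loops are allowed), and write $c_x=\sum_y c_{x,y}$. A graph is regarded as a network with unit conductances. The lazy random walk on $G$ has transition matrix
$$P(x,y)=\tfrac12\one_{x=y}+\frac{c_{x,y}}{2c_x}\,,$$
and its stationary distribution $\pi(x)$ is proportional to $c_x$. Every irreducible reversible chain that is \emph{lazy}, meaning that its holding probabilities are at least $1/2$, has this form. We set (see \cite{LP17} for background)
$$d(t)=\max_{x\in V}\|P^t(x,\cdot)-\pi\|_{\TV}\,,\qquad \tmix(G)=\min\{t: d(t)\leq \tfrac14\}\,,\qquad L(G)=\log\frac{1}{\min_x\pi(x)}\,.$$
For a graph on $n$ vertices, $\log n\leq L(G)\leq 2\log n$. A sequence of networks $G_n$ has {\bf cutoff} if $d(\lfloor a\,\tmix(G_n)\rfloor)$ tends to $1$ for every $0<a<1$ and to $0$ for every $a>1$.

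For $0<\delta\leq 1$, call $\tilde G=(V,\tilde c)$ a {\bf $\delta$-perturbation} of $G$ if $c_{x,y}\leq \tilde c_{x,y}\leq (1+\delta)c_{x,y}$ for all $x,y$. Rescaling all conductances by the same constant does not affect the walk, and up to such a rescaling the relation is symmetric in $G$ and $\tilde G$. This note determines how much a $\delta$-perturbation can alter the convergence to equilibrium. Throughout, $C$ denotes an absolute constant whose value may vary.

\begin{theorem}\label{thm-order}
Every $\delta$-perturbation $\tilde G$ of a network $G$ satisfies
\begin{equation}\label{eq-main}
\tmix(\tilde G)\leq C\big(1+\delta^2L(G)\big)\,\tmix(G)\,.
\end{equation}
Conversely, for all $n\geq C$ and all $0<\delta\leq 1$, some graph $G$ with $n$ vertices and maximal degree at most $4$ has a $\delta$-perturbation $\tilde G$ with
$$\tmix(G)\leq C\log n\qquad\mbox{and}\qquad \tmix(\tilde G)\geq C^{-1}\delta^2(\log n)^2\,.$$
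\end{theorem}

\begin{theorem}\label{thm-cutoff}
Let $G_n$ be networks whose sizes tend to infinity, and let $\tilde G_n$ be $\delta_n$-perturbations of them with $\delta_n^2L(G_n)$ bounded. Then $G_n$ has cutoff if and only if $\tilde G_n$ does, and in that case $\tmix(\tilde G_n)/\tmix(G_n)\to1$. Conversely, whenever $\delta_n^2\log n\to\infty$, there are graphs with $n$ vertices and maximal degree at most $4$ that have cutoff, and $\delta_n$-perturbations of them that do not.
\end{theorem}

Comparing spectral gaps gives \eqref{eq-main} with the factor $CL(G)$, however small $\delta$ is. Ding and Peres \cite{DP13} discovered that an unbounded factor is really needed: their bounded-degree example has $\delta=1$ and a ratio of order $\log n/\log\log n$. Hermon and Peres \cite{HP18} obtained a ratio $c_\delta\log n$ for each fixed $\delta$, and any ratio $o(\log n)$ for suitable $\delta_n\to0$. They also showed that perturbations with $\delta_n\to0$ can create cutoff. Hermon and Kozma \cite{HK} found examples with $\delta_n\to 0$ among Cayley graphs of growing degree.

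In the remarks after their Theorem 3, Hermon and Peres note that the order of the mixing time can change with $\delta_n\sqrt{\tmix}$ tending to infinity arbitrarily slowly. They pose the problem of determining how small $\delta_n$ can be, and in particular whether $\delta_n=o(\tmix^{-\alpha})$ is possible for some $\alpha>1/2$. Since $\tmix$ is at least of order $\log n$ on bounded-degree graphs, Theorem~\ref{thm-order} shows that it is not. For this negative answer alone one could compare the laws of whole trajectories, at a cost of order $\delta^2$ in relative entropy per step, but that comparison is useful only when $\delta$ is about $\tmix^{-1/2}$ or smaller. Our theorems show that the relevant parameter is the size of the graph. Perturbations of order $(\log n)^{-1/2}$ are harmless however slowly the walk mixes, and above this threshold the largest possible effect has order exactly $\delta^2\log n$.

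Below the threshold the two walks have nearly the same distribution at all times, so that cutoff windows and limit profiles are preserved as well.

\begin{prop}\label{prop}
If $\tilde G$ is a $\delta$-perturbation of $G$, then for all $x\in V$ and $t\geq0$,
$$\|\tilde P^t(x,\cdot)-P^t(x,\cdot)\|_{\TV}\leq 6\,\delta\sqrt{L(G)}\,.$$
\end{prop}

We have not identified the best constant in Theorem~\ref{thm-order}.
\begin{question}
Divide the largest ratio $\tmix(\tilde G)/\tmix(G)$ over $n$-vertex graphs and their $\delta$-perturbations by $\delta^2\log n$. Does this quantity converge as $\delta\to0$ and $\delta^2\log n\to\infty$?
\end{question}
Our arguments are also specific to the total variation distance.
\begin{question}
Does Theorem~\ref{thm-cutoff} hold for cutoff in separation distance?
\end{question}
For the $L_\infty$ distance the scale is different. Kozma \cite{Kozma} proved that a bounded perturbation of a bounded-degree graph changes the $L_\infty$ mixing time by a factor $O(\log\log n)$, and Hermon \cite{Hermon} showed that this order is attained.

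\section{Constructions and proofs}

The upper bounds rest on two observations. First, the distribution of a walk evolves only through the net flows across edges, and for a reversible walk these are small wherever the density is nearly constant. For the distribution at a single time, a change of conductances can therefore be traded for a drift proportional to the logarithmic gradient of the density. (For diffusions, such a trade appears in the estimates of Bogachev, R\"ockner and Shaposhnikov \cite{BRS16}.) Second, the cost of this drift is $\delta^2$ times the entropy that the walk dissipates, and the total dissipation is at most $L(G)$. Entropy increments were used to control gradients of the heat kernel in \cite{BDKY15}.

We use two results from the literature. Let $\tau_A$ denote the hitting time of $A$. Peres and Sousi \cite{PS15} and Oliveira \cite{Oliveira} proved that for each $0<\alpha<1/2$, all lazy irreducible reversible chains satisfy
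\begin{equation}\label{eq-hit}
C_\alpha^{-1}\tmix\leq\max\{\E_x\tau_A: x\in V,\ \pi(A)\geq\alpha\}\leq C_\alpha\tmix\,.
\end{equation}
Starr's maximal inequality \cite{Starr} states that $\|\sup_{k\geq0}|P^{2k}f|\,\|_{L^2(\pi)}\leq 2\|f\|_{L^2(\pi)}$ when $P$ is reversible with respect to $\pi$. Applying it to $\one_B$ and $P\one_B$ gives
\begin{equation}\label{eq-starr}
\pi\big\{y:\sup\nolimits_{k\geq0}P^k(y,B)>a\big\}\leq 8\pi(B)/a^2\qquad(B\subseteq V,\ a>0)\,.
\end{equation}
Our use of \eqref{eq-starr} in the study of cutoff follows Basu, Hermon and Peres \cite{BHP17}. Write $D(\mu\|\nu)=\sum_x\mu(x)\log(\mu(x)/\nu(x))$ for the relative entropy.

\begin{lemma}\label{lem-entropy}
Let $P$ and $Q$ be lazy transition matrices, reversible with respect to the same positive distribution $\pi$. Suppose that for some $0<\delta\leq1$,
$$|P(x,y)-Q(x,y)|\leq\delta\min\{P(x,y),Q(x,y)\}\qquad\mbox{for all }x\neq y\,.$$
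Then for every distribution $\mu$ and every $t\geq0$,
\begin{equation}\label{eq-entropy}
2\|\mu P^t-\mu Q^t\|_{\TV}^2\leq D(\mu P^t\|\mu Q^t)\leq 2\delta^2\big(D(\mu\|\pi)-D(\mu P^t\|\pi)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is Pinsker's. The second follows by iteration once we show that for all distributions $\mu$ and $\nu$,
\begin{equation}\label{eq-step}
D(\mu P\|\nu Q)\leq D(\mu\|\nu)+2\delta^2\big(D(\mu\|\pi)-D(\mu P\|\pi)\big)\,.
\end{equation}
Let $f=\mu/\pi$, and with the convention $0/0=0$ define
$$r(x,y)=\frac{f(x)-f(y)}{f(x)+f(y)}\,,\qquad J=\sum_{x,y}\pi(x)P(x,y)\big(f(x)+f(y)\big)r(x,y)^2\,.$$
For $y\neq x$ put
$$R(x,y)=Q(x,y)+\big(P(x,y)-Q(x,y)\big)r(x,y)\,.$$
Then $0\leq R(x,y)\leq 2Q(x,y)$. Since $Q$ is lazy, we can choose $R(x,x)\geq0$ so that $R$ is a transition matrix. By reversibility and the antisymmetry of $r$,
$$\mu(x)R(x,y)-\mu(y)R(y,x)=\pi(x)P(x,y)\big(f(x)-f(y)\big)=\mu(x)P(x,y)-\mu(y)P(y,x)\,.$$
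Summing over $x$ shows that $\mu R=\mu P$. The data processing inequality and the chain rule now give
\begin{equation}\label{eq-chain}
D(\mu P\|\nu Q)=D(\mu R\|\nu Q)\leq D(\mu\|\nu)+\sum_x\mu(x)\,D\big(R(x,\cdot)\|Q(x,\cdot)\big)\,.
\end{equation}
We bound each relative entropy in the sum by the $\chi^2$ distance $\sum_y (R(x,y)-Q(x,y))^2/Q(x,y)$. As $R(x,\cdot)-Q(x,\cdot)$ sums to zero and $\sum_{y\neq x}Q(x,y)\leq Q(x,x)$, the Cauchy--Schwarz inequality shows that the term $y=x$ is at most the sum of the others. Hence
$$D\big(R(x,\cdot)\|Q(x,\cdot)\big)\leq 2\sum_{y\neq x}\frac{(P(x,y)-Q(x,y))^2}{Q(x,y)}\,r(x,y)^2\leq 2\delta^2\sum_yP(x,y)r(x,y)^2\,.$$
After symmetrizing in $x$ and $y$, we see that the sum in \eqref{eq-chain} is at most $\delta^2J$.

It remains to bound $J$ by the entropy dissipated in one step. Write $P=(I+P_0)/2$, where $P_0$ is a transition matrix reversible with respect to $\pi$. The density of $\mu P$ at $x$ equals $\sum_yP_0(x,y)(f(x)+f(y))/2$. With $\phi(u)=u\log u$, Jensen's inequality yields
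$$D(\mu\|\pi)-D(\mu P\|\pi)\geq\sum_{x,y}\pi(x)P_0(x,y)\Big[\frac{\phi(f(x))+\phi(f(y))}{2}-\phi\Big(\frac{f(x)+f(y)}{2}\Big)\Big]\,.$$
With $r=r(x,y)$, the bracket equals $\frac14(f(x)+f(y))(\phi(1+r)+\phi(1-r))$, and $\phi(1+r)+\phi(1-r)\geq r^2$. Since $P_0=2P$ off the diagonal, the right side is at least $J/2$. This proves \eqref{eq-step}.
\end{proof}

The walks on $G$ and on a $\delta$-perturbation $\tilde G$ have different stationary distributions, so we pass through a third chain. Quantities belonging to $\tilde G$ carry a tilde, and we write $L=L(G)$. Note that $\pi/2\leq\tilde\pi\leq2\pi$ and $L\geq\log2$, whence $L(\tilde G)\leq2L$. Define
\begin{equation}\label{eq-Q}
Q(x,y)=\theta(x)P(x,y)+(1-\theta(x))\one_{x=y}\,,\qquad \theta(x)=\frac{c_x}{\tilde c_x}\in\Big[\frac1{1+\delta},1\Big]\,.
\end{equation}
Thus $Q$ is the walk on $G$, slowed down by skipping a step at $x$ with probability $1-\theta(x)$. Off the diagonal we have $Q(x,y)=c_{x,y}/(2\tilde c_x)$. So $Q$ is lazy and reversible with respect to $\tilde\pi$, and Lemma~\ref{lem-entropy} applies to the pair $\tilde P,Q$.

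\medskip

\noindent{\bf The examples.} We follow the scheme of \cite{DP13}: tilt the harmonic measure of a binary tree, as in the work of Lyons \cite{Lyons87} and Benjamini \cite{Benjamini91} on the Liouville property, attach traps to a selected set of vertices, and glue an expander to the leaves.

Let $n$ be large, $k=\lfloor(\log_2n)/20\rfloor$ and $K=10k$. Let $T$ be a complete binary tree of height $K$ with root $o$, in which each internal vertex has a left and a right child. The construction depends on a set $\cA$ of vertices of depth at most $K/2$ and on a number $\ell\leq K$ of the form $2^i-1$, $i\geq1$. Join each $v\in\cA$ by an edge to the root of its own complete binary tree with $\ell$ vertices, which we call the \emph{trap} of $v$. So far we have used $O(\sqrt n)$ vertices. Identify the leaves of $T$ with distinct vertices of an expander of maximal degree $3$, with vertex set $U$, whose size is chosen to make the total number of vertices $n$. (If $|U|$ is odd, subdivide one edge of a cubic expander.) The resulting graph $G$ has maximal degree at most $4$. Write $\tau=\tau_U$.

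To define $\tilde G$, let $\eta=\delta/10$ and $\rho_j=1-2^{-j}$. For a vertex of $T$ at distance $j\geq1$ from the leaves, give the edges to its left and right children the resistances
$$\frac{2\rho_j}{1+\eta}-\rho_{j-1}\qquad\mbox{and}\qquad\frac{2\rho_j}{1-\eta}-\rho_{j-1}\,,$$
respectively. All other edges keep resistance $1$. Since $2\rho_j-\rho_{j-1}=1$, all resistances lie in $[1-2\eta,1+3\eta]$. As $(1+3\eta)/(1-2\eta)\leq1+\delta$, the network $\tilde G$ is a $\delta$-perturbation of $G$ up to rescaling. By induction on $j$, the effective resistance from such a vertex to the leaves, within its own subtree, is $\rho_j$, and a current flowing from it to these leaves is divided between the left and right branches in the proportions $(1+\eta)/2$ and $(1-\eta)/2$. The same holds in $G$ with $\eta=0$.

In either network, let $g(x,v)$ be the voltage at $v$ when a unit current flows from $x$ to the grounded set $U$. The function $g$ is symmetric, and the walk from $x$ spends expected time $2c_vg(x,v)$ at $v$ before $\tau$. For $x\in T$ the voltage is constant on each trap, so
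\begin{equation}\label{eq-green}
\E_x\tau=\sum_{v\in T}g(x,v)\big(2c^T_v+4\ell\,\one_{v\in\cA}\big)\,,
\end{equation}
where $c_v^T$ is the total conductance of the edges of $T$ at $v$. Inside a trap, the expected time to reach the parent of a vertex is at most $4$ times the size of its subtree. Hence the expected time to leave a trap is at most $8\ell$ from any starting point.

\begin{lemma}\label{lem-reduction}
In both $G$ and $\tilde G$, the function $h(t)=\max_x\P_x(\tau>t)$ satisfies
$$d(t)\geq h(t)-o(1)\qquad\mbox{and}\qquad d(t+CK)\leq h(t)+o(1)$$
as $n\to\infty$, uniformly in $t$, $\delta$, $\cA$ and $\ell$.
\end{lemma}

\begin{proof}
The first bound holds because the complement of $U$ has stationary measure $O(n^{-1/2})$. For the second, it suffices to show that the walk started anywhere in $U$ is within $o(1)$ of equilibrium after $CK$ steps.

Let $G^\circ$ be the network with the traps deleted. Let $A$ be a set of its vertices, with edge boundary $\partial A$. Passing to the complement if necessary, assume $|A\cap U|\leq|U|/2$, so that $|A\cap U|\leq C|\partial A|$. The vertices of $A\setminus U$ have $2|A\setminus U|$ children in $T$, of which at most $|A|$ lie in $A$. Therefore $|A\setminus U|\leq|\partial A|+|A\cap U|$, and $|A|\leq C|\partial A|$. By Cheeger's inequality, the spectral gap of $G^\circ$ is bounded below by an absolute constant. So the walk on $G^\circ$ is within $1/n$ of equilibrium after $CK$ steps. Deleting the traps changes the stationary distribution by $o(1)$ in total variation.

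The walks with and without traps can be coupled to agree until they reach depth $K/2$ in $T$. At an internal vertex of larger depth, the probability of moving to the parent is at most $3/4$ times the probability of moving to a child. Thus an excursion from $U$ reaches depth $K/2$ with probability at most $(3/4)^{K/2-1}$, and the coupling fails within $CK$ steps with probability $o(1)$.
\end{proof}

For Theorem~\ref{thm-order} we place the traps at the record points of a random walk whose drift changes sign under the perturbation; a related selection of biased vertices is used in \cite{HP18}. For $v\in T$, let $S(v)$ be the sum, along the path from $o$ to $v$, of $1-\eta/2$ for each step to a left child and $-1-\eta/2$ for each step to a right child.

\begin{lemma}\label{lem-records}
Let $\cA$ consist of the vertices $v$ of depth at most $K/2$ with $S(v)\geq S(u)$ for every ancestor $u$ of $v$, and let $\ell$ be the least number of the form $2^i-1$ that is at least $\eta K$. Then $\max_x\E_x\tau\leq CK$ in $G$, while $\tilde\E_o\tau\geq\eta^2K^2/2$ in $\tilde G$.
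\end{lemma}

\begin{proof}
Consider $\tilde G$ first. Let $\omega(v)$ be the probability that $v$ lies on a random descending path from $o$ which turns left with probability $(1+\eta)/2$ at each step. This is the current through $v$ in the unit flow from $o$, so $g(o,v)\geq\omega(v)/2$ for internal vertices $v$. The increments of $S$ along the path have mean $\eta/2$. Up to depth $K/2$, the running maximum of $S$ increases only at vertices of $\cA$, and by at most $1$ each time. Taking expectations gives $\sum_{v\in\cA}\omega(v)\geq\eta K/4$. By \eqref{eq-green},
$$\tilde\E_o\tau\geq 2\ell\cdot\eta K/4\geq\eta^2K^2/2\,.$$

In $G$, the walk hits the $i$-th ancestor of its starting point before $\tau$ with probability at most $2^{-i}$. If $z$ is the deepest common ancestor of $x,v\in T$ (counting each vertex as its own ancestor), then $g(z,z)\leq1$ and
$$g(x,v)=\P_x(\tau_z<\tau)\,\P_v(\tau_z<\tau)\,g(z,z)\leq2^{-\dist(x,z)}\,2^{-\dist(z,v)}\,.$$
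For a fixed $z$, the sum of $2^{-\dist(z,v)}$ over the descendants $v$ of $z$ that lie in $\cA$ is the expected number of vertices of $\cA$ on a uniform descending path from $z$. This number is at most $K$. To bound it in another way, let $(S_i)$ be the walk from $0$ with equally likely steps $\pm1-\eta/2$, and let $\sigma$ be the first time it is negative. Reversing the order of the increments, we bound the expected number by
$$\sum_{i\geq0}\P(S_i\geq S_j\mbox{ for all }j\leq i)=\sum_{i\geq0}\P(S_j\geq0\mbox{ for all }j\leq i)=\E\sigma\,.$$
Wald's identity gives $(\eta/2)\E\sigma=-\E S_\sigma\leq1+\eta/2$, so $\E\sigma\leq3/\eta$. Now sum over the ancestors $z$ of $x$ in \eqref{eq-green}. Since $\ell\leq2\eta K+1$, we obtain
$$\E_x\tau\leq2\big(6(K+1)+4\ell\min\{3/\eta,K\}\big)\leq CK\qquad(x\in T)\,.$$
Starting in a trap adds at most $8\ell\leq8K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-order}]
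Let $\tilde G$ be a $\delta$-perturbation of an arbitrary network $G$, and define $Q$ by \eqref{eq-Q}. Expected hitting times for $Q$ are at most twice those for $P$, and $\tilde\pi(A)\geq1/4$ implies $\pi(A)\geq1/8$. By \eqref{eq-hit}, the mixing time of $Q$ is at most $C\tmix(G)$. By submultiplicativity, there is $s\leq C\tmix(G)$ such that $\|\mu Q^s-\tilde\pi\|_{\TV}\leq1/8$ for every distribution $\mu$.

Fix $x$, let $\mu_j=\tilde P^{js}(x,\cdot)$, and put $M=\lceil128\,\delta^2L\rceil$. The numbers $D(\mu_j\|\tilde\pi)$ are nonnegative and the first is at most $2L$. So some $0\leq j<M$ satisfies
$$D(\mu_j\|\tilde\pi)-D(\mu_{j+1}\|\tilde\pi)\leq2L/M\,.$$
Lemma~\ref{lem-entropy}, applied to $\tilde P$ and $Q$ with initial distribution $\mu_j$, gives
$$\|\mu_{j+1}-\mu_jQ^s\|_{\TV}\leq\delta\sqrt{2L/M}\leq1/8\,.$$
Hence $\|\mu_{j+1}-\tilde\pi\|_{\TV}\leq1/4$. The distance to equilibrium does not increase with time, so $\tmix(\tilde G)\leq Ms$. This is \eqref{eq-main}.

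For the converse, take the networks of Lemma~\ref{lem-records}. Markov's inequality and Lemma~\ref{lem-reduction} give $\tmix(G)\leq CK$. Since $\tilde\pi(U)\geq1/4$, \eqref{eq-hit} gives $\tmix(\tilde G)\geq C^{-1}\eta^2K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cutoff}]
We often omit the index $n$. For the first assertion it suffices, by symmetry, to assume that $G_n$ has cutoff and to show, with $t_n=\tmix(G_n)$, that $\tilde d(\lfloor at_n\rfloor)$ tends to $1$ for $a<1$ and to $0$ for $a>1$.

We have $\delta_n\to0$, because $L\geq\log|V|$. The second eigenvalue $\lambda$ of $P$ satisfies $\lambda^{2t_n}\leq2d(2t_n)\to0$. Also $\lambda\geq1/3$ once $|V|\geq4$, since the trace of $P$ is at least $|V|/2$. Thus $(1-\lambda)t_n\to\infty$, and in particular $t_n\to\infty$. Comparison of Dirichlet forms gives $1-\tilde\lambda\geq(1-\lambda)/2$.

By Lemma~\ref{lem-entropy}, $D(\tilde P^t(x,\cdot)\|Q^t(x,\cdot))\leq4\delta^2L$. Applying the data processing inequality to the partition of $V$ into a set $B$ and its complement, we get a constant $C_0$, independent of $n$, $t$, $x$ and $B$, with
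\begin{equation}\label{eq-contiguity}
\tilde P^t(x,B)\,\log\frac1{Q^t(x,B)}\leq4\delta^2L+\log2\leq C_0\,.
\end{equation}
Let $(X_t)$ be the walk on $G$. As in \eqref{eq-Q}, realize the $Q$-chain as $Y_t=X_{N_t}$, where $N_0=0$ and, given the past, $N_{t+1}$ equals $N_t+1$ with probability $\theta(Y_t)$ and $N_t$ otherwise.

Suppose $a<1$, and let $t=\lfloor at_n\rfloor$. There are $x$ and $B$ with $\pi(B)\to0$ and $P^t(x,B)\to1$. By \eqref{eq-starr}, the set $B^*=\{y:\sup_iP^i(y,B)>1/2\}$ has $\tilde\pi(B^*)\leq64\pi(B)\to0$. Since $N_t\leq t$, on the event $Y_t\notin B^*$ the conditional probability of $X_t\notin B$, given $(Y_u,N_u)_{u\leq t}$, is at least $1/2$. Therefore
$$Q^t(x,V\setminus B^*)\leq2P^t(x,V\setminus B)\to0\,.$$
By \eqref{eq-contiguity}, $\tilde P^t(x,V\setminus B^*)\to0$, and so $\tilde d(t)\to1$.

Suppose $a>1$. Choose $1<a_1<a_2<a$, and let $s=\lfloor a_1t_n\rfloor$ and $t=\lfloor a_2t_n\rfloor$. Fix a small $\beta>0$. For a given $x$, put
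$$B=\{y:\tilde P^t(x,y)>\tilde\pi(y)/\beta\}\,,\qquad B^*=\{y:\sup\nolimits_iQ^i(y,B)>\beta^{1/4}\}\,.$$
Then $\tilde\pi(B)\leq\beta$, and \eqref{eq-starr} for $Q$ gives $\pi(B^*)\leq2\tilde\pi(B^*)\leq16\sqrt\beta$. The variable $N_t$ dominates a binomial variable with parameters $t$ and $1/(1+\delta)$, so $\P_x(N_t<s)\to0$ uniformly in $x$. At the first time $u$ with $N_u=s$ we have $Y_u=X_s$. The strong Markov property at that time yields
$$Q^t(x,B)\leq\P_x(N_t<s)+P^s(x,B^*)+\beta^{1/4}\leq o(1)+d(s)+16\sqrt\beta+\beta^{1/4}\,.$$
As $d(s)\to0$, \eqref{eq-contiguity} shows that $\tilde P^t(x,B)\leq\varepsilon(\beta)$ for all large $n$ and all $x$, where $\varepsilon(\beta)\to0$ as $\beta\to0$. The restriction of $\tilde P^t(x,\cdot)$ to $V\setminus B$ has a density of norm at most $\beta^{-1/2}$ in $L^2(\tilde\pi)$. Hence
$$\tilde d(\lfloor at_n\rfloor)\leq\varepsilon(\beta)+\beta^{-1/2}\,\tilde\lambda^{\lfloor at_n\rfloor-t}=\varepsilon(\beta)+o(1)\,.$$
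Letting $\beta\to0$ proves the first assertion.

\smallskip

For the converse, we may decrease $\delta_n$, and so assume that $\eta\to0$ and $\eta^2k\to\infty$. We use the construction above, with $\ell$ the largest number of the form $2^i-1$ not exceeding $K$. Call a vertex of depth $4k$ \emph{marked} if at least $(1+\eta)k$ of the last $2k$ steps on the path to it from $o$ lead to left children. Let $\cA$ consist of all vertices of depth less than $4k$, together with the vertices of depth less than $5k$ in the subtrees rooted at marked vertices. Let $F$ be the event that the walk enters $U$ through a descendant of a marked vertex. We assign to the vertices in the trap of $v$ the depth of $v$.

The entrance distribution of $U$ is given by the currents flowing into the leaves. For a starting point of depth at most $2k$, the $2k$ steps that determine $F$ are therefore independent, and lead left with probability $1/2$ in $G$ and $(1+\eta)/2$ in $\tilde G$. Uniformly over these starting points,
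\begin{equation}\label{eq-F}
\P_x(F)\leq\frac1{2\eta^2k}\to0\qquad\mbox{and}\qquad\tilde\P_x(F)\to\frac12\,,
\end{equation}
by Chebyshev's inequality and the central limit theorem. We claim that in both networks, for a starting point outside $U$ of depth $j$,
\begin{equation}\label{eq-lln}
\frac{\tau}{4\ell}=4k-j+k\one_F+o(k)\quad\mbox{if }j\leq2k\,,\qquad\frac{\tau}{4\ell}\leq3k+o(k)\quad\mbox{if }j>2k\,.
\end{equation}
Here and below, the error terms are in probability and uniform in the starting point.

Leaving an initial trap takes time $O(\ell)$, so assume that the walk starts in $T$. Let $Z_0,\dots,Z_m$ be the path that it traces along the edges of $T$ up to time $\tau$. The increments of the depth of $Z_i$ have conditional mean $1/3+O(\eta)$, except at the root, which is visited $O(1)$ times in expectation. Doob's inequality shows that $m\leq4K$ with probability tending to $1$, and that
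$$\max_{i\leq m}|\mathrm{depth}(Z_i)-j-i/3|=o(k)\,.$$
In particular, all but $o(k)$ of the $Z_i$ of depth at least $4k$ have the same ancestor at depth $4k$ as $Z_m$. So the number of $i$ with $Z_i\in\cA$ is $3(4k-j+k\one_F)+o(k)$ if $j\leq2k$, and at most $9k+o(k)$ otherwise. Given $(Z_i)$, the times taken to pass from $Z_i$ to $Z_{i+1}$ are independent. For $Z_i=v$ such a time has mean $2+4\ell\,\one_{v\in\cA}/c^T_v$, where $c_v^T=3+O(\eta)$ for $v\neq o$. Its second moment is $O(\ell^2)$, because the expected remaining time is $O(\ell)$ from $v$ and from every point of its trap. As $\ell\to\infty$, Chebyshev's inequality gives \eqref{eq-lln}.

Combine \eqref{eq-F} and \eqref{eq-lln} with Lemma~\ref{lem-reduction}, noting that $K=o(\ell k)$. In $G$, the distance $d(\lfloor4b\ell k\rfloor)$ tends to $1$ for $b<4$ and to $0$ for $b>4$, so there is cutoff. In $\tilde G$, it tends to $1/2$ for every $4<b<5$, so there is none.
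\end{proof}

We remark that the proof of \eqref{eq-main} applies directly to any two irreducible chains as in Lemma~\ref{lem-entropy}. For instance, consider lazy Glauber dynamics on $m$ spins whose Gibbs measure has $L=O(m)$. Multiplying the probabilities of selecting the sites by factors in $[(1+\delta)^{-1},1+\delta]$ changes the mixing time by a factor $O(1+\delta^2m)$.

It remains to prove Proposition~\ref{prop}. To control the slowing down in \eqref{eq-Q} we need smoothness of the heat kernel in time, and this too follows from Lemma~\ref{lem-entropy}.

\begin{proof}[\bf Proof of Proposition~\ref{prop}]
For a matrix $A$ write $\|A\|=\max_x\sum_y|A(x,y)|$. This norm is submultiplicative, and transition matrices have norm $1$. For $0<u\leq1/2$, Lemma~\ref{lem-entropy} applies to $P$ and $P_u=(1-u)P+uI$ with parameter $u/(1-u)$. It gives $\|P_u^{s+1}-P^{s+1}\|\leq2\sqrt L\,u/(1-u)$. Dividing by $u$ and letting $u\to0$ yields the first of the bounds
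\begin{equation}\label{eq-smooth}
\|P^s-P^{s+1}\|\leq\frac{2\sqrt L}{s+1}\,,\qquad\|Q^s-Q^{s+1}\|\leq\frac{2\sqrt{2L}}{s+1}\qquad(s\geq0)\,,
\end{equation}
and the same argument for $Q$ yields the second.

Let $W$ be the diagonal matrix with entries $1-\theta(x)$, so that $\|W\|\leq\delta$ and $Q-P=W(I-P)$. For $t\geq1$,
$$Q^t-P^t=\sum_{s=0}^{t-1}Q^sW\big(P^{t-1-s}-P^{t-s}\big)\,.$$
Put $m=\lceil t/2\rceil$. By \eqref{eq-smooth}, each of the $m$ terms with $s<m$ has norm at most $2\delta\sqrt L/m$. After summation by parts, the remaining terms add up to
$$Q^tW-Q^mWP^{t-m}+\sum_{s=m+1}^t\big(Q^{s-1}-Q^s\big)WP^{t-s}\,,$$
which has norm at most $2\delta+2\delta\sqrt{2L}$, again by \eqref{eq-smooth}. Lemma~\ref{lem-entropy} also gives $\|\tilde P^t-Q^t\|\leq2\delta\sqrt{2L}$. Adding these estimates and using $L\geq\log2$, we conclude that
$$\max_x\|\tilde P^t(x,\cdot)-P^t(x,\cdot)\|_{\TV}=\tfrac12\|\tilde P^t-P^t\|\leq\delta\big(1+\sqrt L+2\sqrt{2L}\big)\leq6\,\delta\sqrt L\,.\qedhere$$
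\end{proof}

\end{document}
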